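\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,float,algorithm,algpseudocode}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\textsc{TrimCutClose}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Bicriteria clustering via cluster-preserving expander decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the clustering problem of Kannan, Vempala and Vetta, one is given a weighted graph on $n$ vertices and a parameter $\alpha$. The task is to partition the vertices into clusters of inner conductance at least $\alpha$ so as to minimize the weight of the edges between clusters. Call this minimum $\OPT_\alpha$. The known approximation algorithms lose at least a factor $\log n$ in each of the two criteria, even for constant $\alpha$.

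We give a polynomial-time algorithm whose guarantee depends neither on $n$ nor on the number of clusters. It finds clusters of conductance $\Omega(\alpha^2)$ at cost $O(\OPT_\alpha/\alpha)$. A variant finds clusters of conductance $\Omega(\delta\alpha/(\log n\log\log n))$ at cost $(2+\delta)\OPT_\alpha$. Both are nearly optimal. For any conductance $\alpha^{O(1)}$, the ratio $1/\alpha$ is NP-hard to beat by more than $O(\log(1/\alpha))$. Any constant ratio forces a loss of $\Omega(\log n/\log\log n)$ in conductance, unless NP has quasipolynomial-time algorithms. We also obtain a bicriteria approximation for the inner/outer conductance problem of Oveis Gharan and Trevisan, and worst-case expander decompositions with overhead $O(\log n\log\log n)$.

Our main tool comes from the cluster-preserving clustering that Larsen, Nelson, Nguyen and Thorup devised for heavy hitters. We repair every cut before recursing on it, so that the damage to a cluster does not add up over the levels of the recursion.
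\end{abstract}

\section{Introduction}

A good clustering of a graph has parts that are well connected inside and joined by few edges. Kannan, Vempala and Vetta \cite{KVV04} turned these two requirements into an optimization problem and analyzed the natural algorithm for it: find a sparse cut, and recurse on both sides. The same recursion is used in image segmentation \cite{SM00}. Under the name \emph{expander decomposition}, its output has become a basic tool for fast graph algorithms \cite{ST04,SW19}.

For a single cut, Cheeger's inequality gives a guarantee in which the size of the graph plays no role. The known analysis of the recursion does not keep this property. Each cut may slice a little off each cluster of the optimal solution, and these losses are summed over logarithmically many levels. It is then natural to ask whether there is an analogue of Cheeger's guarantee for clustering, that is, an approximation depending only on the conductance of the clusters.

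In this work we answer that question affirmatively, and we determine the best possible ratio for the cost up to a factor $O(\log(1/\alpha))$. The method comes from streaming. To decode their heavy hitters sketch, Larsen, Nelson, Nguyen and Thorup \cite{LNNT16} had to recover many near-perfect expanders from one graph, and they did so by repairing each cut locally before recursing. We extend their repair step to clusters of arbitrary conductance and use it to compete with an unknown optimal partition.

\section{Previous work}

Let $G=(V,w)$ be an undirected graph on $n$ vertices with nonnegative edge weights, possibly with loops. We write $\vol(A)$ for the sum of the degrees in $A$, and $w(A,B)$ for the weight between disjoint sets $A$ and $B$. We put $\partial A=w(A,V\setminus A)$ and $\phi(A)=\partial A/\vol(A)$.

\begin{definition}\label{def:cluster}
A set $W\subseteq V$ is an \emph{$\alpha$-cluster} if every $A\subseteq W$ satisfies
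\[w(A,W\setminus A)\ge\alpha\min\{\vol(A),\vol(W\setminus A)\}.\]
It is an \emph{$\alpha$-expander} if this holds with volumes computed in the induced graph $G[W]$.
\end{definition}

Every $\alpha$-cluster is an $\alpha$-expander, and singletons are both. The \emph{cost} of a partition is the weight of the edges between different parts. For $0<\alpha\le1$, let $\OPT_\alpha$ be the least cost of a partition into $\alpha$-clusters. A \emph{$(\gamma,\rho)$-approximation} outputs a partition into $\gamma$-clusters of cost at most $\rho\cdot\OPT_\alpha$. In the language of \cite{KVV04}, it finds a $(\gamma,\rho\eps)$-clustering whenever an $(\alpha,\eps)$-clustering exists.

\begin{figure}[H]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
reference & conductance $\gamma$ & ratio $\rho$\\
\hline
\cite{KVV04}, spectral cuts & $\alpha^2/\log^2(n/\eps)$ & $\log(n/\eps)/\sqrt{\eps}$\\
\hline
\cite{KVV04} with \cite{LR99} & $\alpha/(\log n\log(n/\eps))$ & $\log n\log(n/\eps)$\\
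\hline
\cite{KVV04} with \cite{ARV09} & $\alpha/(\sqrt{\log n}\log(n/\eps))$ & $\sqrt{\log n}\log(n/\eps)$\\
\hline
\textbf{This work} & $\alpha^2$ & $1/\alpha$\\
\hline
\textbf{This work} & $\delta\alpha/(\log n\log\log n)$ & $2+\delta$\\
\hline
\end{tabular}
\caption{Polynomial-time approximations. Here $\eps$ is $\OPT_\alpha$ as a fraction of the total edge weight. Constant factors are suppressed everywhere except in the entry $2+\delta$.}\label{fig:table}
\end{center}
\end{figure}

Figure~\ref{fig:table} lists the previous guarantees known to us. Better ones exist under extra assumptions. If the whole graph splits into $k$ parts, each with $\phi$ far below the $(k+1)$st eigenvalue of the normalized Laplacian, then the parts can be approximately recovered \cite{PSZ15}, even with no dependence on $k$ \cite{Sin16}. In our problem only the total cost is small. Individual clusters may have large boundaries, and no eigenvalue gap is promised.

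\paragraph{Our contribution I:} We remove the dependence on $n$ from both criteria. If one accepts such a dependence in the conductance, we make the ratio a constant.

\begin{theorem}\label{thm:main}
There are deterministic polynomial-time algorithms achieving
\begin{enumerate}
\item[(i)] an $(\alpha^2/1600,\ 40/\alpha)$-approximation;
\item[(ii)] an $(\Omega(\delta\alpha/(\log n\log\log n)),\ 2+\delta)$-approximation, for any $0<\delta\le1$.
\end{enumerate}
\end{theorem}

One might hope for a single algorithm with conductance $\alpha^{O(1)}$ and constant ratio. We show that none exists unless $\mathrm P=\mathrm{NP}$, and that both parts of Theorem~\ref{thm:main} are close to optimal.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}
\item[(i)] Fix rationals $0<\gamma\le\alpha\le1/2$ with $\alpha\log(1/\gamma)\le c$. A polynomial-time $(\gamma,\ c/(\alpha\log(1/\gamma)))$-approximation implies $\mathrm P=\mathrm{NP}$.
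\item[(ii)] For every integer $\rho\ge1$ there is a constant $C_\rho$ such that a polynomial-time $(C_\rho\alpha\log\log n/\log n,\ \rho)$-approximation, valid for all $\alpha$, decides 3SAT on formulas of size $N$ in time $2^{O(\log^2N)}$.
\end{enumerate}
\end{theorem}

The remaining gaps are a factor $O(\log(1/\alpha))$ in (i), for $\gamma=\alpha^{O(1)}$, and a factor $O((\log\log n)^2)$ in (ii). The square in $\alpha^2$ is inherited from Cheeger's inequality, and we do not prove that it is necessary.

Oveis Gharan and Trevisan \cite{OT14} proposed to bound the boundary of each cluster separately. They call $k$ disjoint sets an \emph{$(\alpha,\beta)$ inner/outer clustering} (our terminology) if each set is an $\alpha$-expander with $\phi\le\beta$. Their algorithm has guarantees in terms of eigenvalues and powers of $k$, and they asked for bicriteria approximation algorithms. See \cite{SZZ26} for recent work on the eigenvalue-based approach, and \cite{LM14} for an approximation of outer conductance alone that returns $(1-\eps)k$ parts.

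\begin{theorem}\label{thm:inout}
Suppose $G$ has an $(\alpha,\beta)$ inner/outer clustering with $k$ sets, where $\beta>0$. In polynomial time one can find an inner/outer clustering with $k$ sets and parameters
\begin{enumerate}
\item[(i)] $(\alpha^2/1600,\ 2\beta)$, provided $\beta\le\alpha^2/3200$;
\item[(ii)] $(\Omega(\alpha/\sqrt{\log n}),\ O(\beta\log n\log\log n))$, for all $\alpha$ and $\beta$, with high probability.
\end{enumerate}
\end{theorem}

As in the definition of \cite{OT14}, these sets need not cover $V$.

A related question ignores the optimum and asks for a worst-case bound. Every graph has a partition into $\gamma$-clusters of cost $O(\gamma\log n)\vol(V)$, and the hypercube shows that this \emph{overhead} of $\log n$ is necessary. In polynomial time, \cite{ARV09} gives overhead $O(\log^{3/2}n)$. Bansal, Jambulapati and Saranurak \cite{BJS26} recently reduced it to $\log^{1+o(1)}n$. We use the following sharper form of their bound as a subroutine.

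\begin{theorem}\label{thm:worst}
Given $R\subseteq V$ and $\gamma>0$, one can partition $R$ into $\gamma$-clusters in deterministic polynomial time, cutting weight $O(\gamma\log n\log\log n)\vol(R)$ inside $R$.
\end{theorem}

\subsection{Cluster-preserving expander decomposition}

The algorithm of \cite{LNNT16} approximately recovers every set with a small boundary in which all cuts are almost as large as in a random graph. Its error depends neither on $n$ nor on the number of such sets. It does not apply directly to our problem, for three reasons. An optimal cluster may be a much weaker expander. Our output sets must themselves be clusters. Finally, we have to control the cost also in regions that contain no well-isolated cluster.

\paragraph{Our contribution II:} We prove a cluster-preserving theorem that meets all three needs. The last one is handled by the following notion.

\begin{definition}\label{def:tight}
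A set $U$ is \emph{$\tau$-tight} if $\partial U\le\partial Y+\tau\vol(U\setminus Y)$ for all $Y\subseteq U$.
\end{definition}

Taking $Y=\emptyset$ shows that a nonempty $\tau$-tight set has $\phi(U)\le\tau$.

\begin{theorem}\label{thm:preserve}
Let $0<\alpha\le1$ and $0<\delta\le1/2$. Put $\eta=\delta/10$ and $\theta=\eta\alpha$, and let $0<\tau\le\theta$. In polynomial time one can find disjoint $\tau$-tight $\gamma_0$-clusters $U_1,\ldots,U_\ell$ with the following property. For every $\alpha$-expander $W$ with $\phi(W)\le(1-\delta)\tau$, there is an $i$ such that
\begin{itemize}
\item $\vol(W\setminus U_i)\le3\,\partial W/\alpha$, and
\item $\partial(W\cap U_i)\le(1+3\eta)\,\partial W$.
\end{itemize}
One may take $\gamma_0=\theta^2/4$ or $\gamma_0=\Omega(\theta/\log n)$ deterministically, or $\gamma_0=\Omega(\theta/\sqrt{\log n})$ with high probability.
\end{theorem}

\section{Preliminaries}

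Weights and parameters are rational, degrees are positive, and $n\ge4$. We use $\log$ for base two and $\ln$ for base $e$. The cut function satisfies
\begin{align}
\partial(A\cap B)+\partial(A\cup B)&\le\partial A+\partial B,\label{eq:sub}\\
\partial(A\setminus B)+\partial(B\setminus A)&\le\partial A+\partial B.\label{eq:posi}
\end{align}
For any $X\subseteq V$ and $h:X\to\mathbb Q$, one minimum $s$--$t$ cut computation finds a set $Y\subseteq X$ minimizing $w(Y,X\setminus Y)+\sum_{v\in Y}h(v)$.

The \emph{conductance} of a cut $(A,X\setminus A)$ of $X$ is $w(A,X\setminus A)/\min\{\vol(A),\vol(X\setminus A)\}$. We use the standard algorithms for finding sparse cuts. They are applied to $G[X]$ with loops added to restore the original degrees.

\begin{theorem}[\cite{AM85,SJ89,LR99,ARV09}]\label{thm:finder}
If $X$ has a cut of conductance $\Phi$, then in polynomial time one can find a cut of $X$ of conductance at most $2\sqrt\Phi$, one of conductance $O(\Phi\log n)$, and, with high probability, one of conductance $O(\Phi\sqrt{\log n})$.
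\end{theorem}

\section{Overview of approach}

Fix a cluster $W$ of the optimal solution, and follow the branch of the recursion that contains most of it. We want the part of $W$ outside the current set to stay small, however deep the recursion goes.

The idea of \cite{LNNT16} is to make this bound self-correcting. They call a set closed if no outside vertex has a clear majority of its neighbors inside, and they move vertices across each cut until both sides are closed. Two facts drive their analysis. First, closedness is transitive, so every set in the recursion is closed in the original graph. Second, a closed set containing a large share of a cluster contains nearly all of it. Thus the error after each level is bounded afresh, with no reference to earlier levels. Our Lemmas~\ref{lem:closed} and~\ref{lem:dichotomy} play the roles of these two facts.

\paragraph{Moving sets instead of vertices:} A cut through the middle of an $\alpha$-expander may leave each vertex with only an $\alpha$ fraction of its edges crossing. No single vertex then wants to move. We therefore allow any set $A$ to move if this saves more than $\theta\vol(A)$, where $\theta$ is a small multiple of $\alpha$. One minimum cut computation finds a nearby cut that admits no such move, as in the cut improvement method of Andersen and Lang \cite{AL08}. Transitivity now follows from submodularity. The second fact follows by trying to move the entire missing part of $W$.

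\paragraph{Trimming:} Closure protects clusters with small boundaries, but the other clusters may be shredded at high cost. So at every node of the recursion we also discard vertices, at a price of $\tau$ per unit of volume, whenever this lowers the boundary in $G$ by more than the price. This is related to trimming in \cite{KT19,SW19} and to the isolating cuts of \cite{DJPSY94}, and it is the source of the factor $2$. Trimming preserves closedness, so its damage does not accumulate either. It makes the output sets tight, which lets us compare their boundaries directly with those of the optimal clusters. Only volume $O(\OPT_\alpha/\theta)$ is discarded in total, and any worst-case method can be applied to that remainder.

Section~\ref{sec:approx} derives the approximation guarantees from Theorem~\ref{thm:preserve}, which is proved in Section~\ref{sec:preserve}. The appendices prove Theorem~\ref{thm:worst}, the last case of Theorem~\ref{thm:inout}, and Theorem~\ref{thm:hard}.

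\section{Bicriteria approximation}\label{sec:approx}

We first compare the output of Theorem~\ref{thm:preserve} with an optimal partition.

\begin{lemma}\label{lem:compare}
Apply Theorem~\ref{thm:preserve} with $\tau=\theta$, and let $R=V\setminus\bigcup_iU_i$. Then
\[\sum_i\partial U_i+\theta\vol(R)\le\frac{2\,\OPT_\alpha}{1-\delta}.\]
\end{lemma}
\begin{proof}
Fix an optimal partition into $\alpha$-clusters. Its parts $W$ satisfy $\sum_W\partial W=2\,\OPT_\alpha$. Call $W$ \emph{good} if $\phi(W)\le(1-\delta)\theta$, and \emph{bad} otherwise. Assign each good $W$ to an index $i(W)$ provided by Theorem~\ref{thm:preserve}. Let $Y_i$ be the union of the sets $W\cap U_i$ over the good $W$ assigned to $i$. By tightness, $\partial U_i\le\partial Y_i+\theta\vol(U_i\setminus Y_i)$. Summing over $i$ gives
\begin{align*}
\sum_i\partial U_i+\theta\vol(R)
&\le\sum_i\partial Y_i+\theta\vol\Big(V\setminus\bigcup_iY_i\Big)\\
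&\le\sum_{W\text{ good}}\Big(\partial(W\cap U_{i(W)})+\theta\vol(W\setminus U_{i(W)})\Big)+\sum_{W\text{ bad}}\theta\vol(W).
\end{align*}
A good $W$ contributes at most $(1+6\eta)\,\partial W\le\partial W/(1-\delta)$. A bad $W$ contributes less than $\partial W/(1-\delta)$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), take $\delta=1/2$, so that $\theta=\alpha/20$ and $\gamma_0=\theta^2/4=\alpha^2/1600$. Output the $U_i$ together with the singletons of $R$. By Lemma~\ref{lem:compare}, the cost is at most
\[\sum_i\partial U_i+\frac{\vol(R)}2\le\frac1{2\theta}\cdot4\,\OPT_\alpha=\frac{40}{\alpha}\,\OPT_\alpha.\]

For (ii), apply Theorem~\ref{thm:preserve} with $\delta/4$ in place of $\delta$, so that $\theta=\delta\alpha/40$, and with $\gamma_0=\Omega(\theta/\log n)$. Partition $R$ by Theorem~\ref{thm:worst}, choosing $\gamma=\Theta(\theta/(\log n\log\log n))$ small enough that at most $\theta\vol(R)$ is cut inside $R$. The total cost is at most $2\,\OPT_\alpha/(1-\delta/4)\le(2+\delta)\OPT_\alpha$.
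\end{proof}

For Theorem~\ref{thm:inout} we also need to treat sets whose outer conductance is too large for Theorem~\ref{thm:preserve} to tell them apart. The next lemma is proved in Appendix~\ref{app:k}.

\begin{lemma}\label{lem:k}
Suppose $G$ has $k$ disjoint nonempty sets with $\phi\le\beta$, where $\beta>0$. Then in polynomial time one can find $k$ disjoint $4\beta$-clusters with $\phi=O(\beta\log n\log\log n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:inout}]
Take $\delta=1/2$ and $\theta=\alpha/20$. Let $\gamma_0=\alpha^2/1600$ for (i), and let $\gamma_0=\Theta(\alpha/\sqrt{\log n})$, with $\gamma_0\le\theta$, for (ii). If $\beta>\gamma_0/2$, which can happen only in (ii), then Lemma~\ref{lem:k} gives the result.

Otherwise apply Theorem~\ref{thm:preserve} with $\tau=2\beta\le\theta$. Every $U_i$ is a $\gamma_0$-cluster with $\phi(U_i)\le2\beta$, so it suffices to show $\ell\ge k$. Each of the $k$ given sets $W$ has at least a $1-3\beta/\alpha>1/2$ fraction of its volume in one $U_i$. Suppose two of them, $W$ and $W'$, share the same $U_i$, with $\vol(W)\le\vol(W')$. Then both $U_i\cap W$ and $U_i\setminus W$ have volume greater than $\vol(W)/2$. Hence
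\[\partial W\ge w(U_i\cap W,\,U_i\setminus W)>\gamma_0\vol(W)/2\ge\beta\vol(W),\]
a contradiction.
\end{proof}

\section{Cluster-preserving expander decomposition}\label{sec:preserve}

In this section we prove Theorem~\ref{thm:preserve}. The output is $\alg(V)$, defined in Algorithm~\ref{alg:main}. Throughout, $\partial$ and $\vol$ refer to the original graph.

\begin{algorithm}[H]
\caption{Cluster-preserving decomposition with parameters $\tau\le\theta$.}\label{alg:main}
\begin{algorithmic}[1]
\Function{TrimCutClose}{$X$}
\State $X\gets$ a set $Y\subseteq X$ minimizing $\partial Y+\tau\vol(X\setminus Y)$. \Comment Trim
\State \textbf{if} $X=\emptyset$ \textbf{then return} $\emptyset$; \textbf{if} $|X|=1$ \textbf{then return} $\{X\}$.
\State Find a cut $(S_0,X\setminus S_0)$ by Theorem~\ref{thm:finder}. \Comment Cut
\State \textbf{if} its conductance is at least $\theta$ \textbf{then return} $\{X\}$.
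\State $S\gets$ a set $Y\subseteq X$ minimizing $w(Y,X\setminus Y)+\theta\vol(Y\triangle S_0)$. \Comment Close
\State \Return $\alg(S)\cup\alg(X\setminus S)$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:basic}
The algorithm runs in polynomial time and returns disjoint $\tau$-tight $\gamma_0$-clusters.
\end{lemma}
\begin{proof}
The trim and close steps each take one minimum cut computation. In the close step, the objective at $Y=S_0$ is less than $\theta\min\{\vol(S_0),\vol(X\setminus S_0)\}$. It equals $\theta\vol(S_0)$ at $Y=\emptyset$ and $\theta\vol(X\setminus S_0)$ at $Y=X$. So $S$ is a proper nonempty subset of $X$, and there are fewer than $2n$ calls.

Every returned set is the minimizer of a trim step. Comparing it with its own subsets shows that it is $\tau$-tight. If it had a cut of conductance below $\gamma_0$, the corresponding algorithm of Theorem~\ref{thm:finder} would have found one of conductance below $\theta$.
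\end{proof}

\paragraph{Closure} Call $X$ \emph{closed} if $\partial X\le\partial Y+\theta\vol(Y\setminus X)$ for all $Y\supseteq X$. If $X$ is closed and $T\subseteq V$ is arbitrary, then \eqref{eq:sub} gives
\begin{equation}\label{eq:restrict}
\partial(T\cap X)\le\partial T+\partial X-\partial(T\cup X)\le\partial T+\theta\vol(T\setminus X).
\end{equation}

\begin{lemma}\label{lem:closed}
In every call, $X$ is closed both before and after the trim step.
\end{lemma}
\begin{proof}
We first prove transitivity. Let $X$ be closed, and suppose $X'\subseteq X$ satisfies
\begin{equation}\label{eq:relative}
\partial X'\le\partial Y+\theta\vol(Y\setminus X')\qquad\text{whenever }X'\subseteq Y\subseteq X.
\end{equation}
For any $T\supseteq X'$, apply \eqref{eq:relative} to $Y=T\cap X$ and then use \eqref{eq:restrict}. This gives
\[\partial X'\le\partial T+\theta\vol(T\setminus X)+\theta\vol((T\cap X)\setminus X')=\partial T+\theta\vol(T\setminus X').\]
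So $X'$ is closed.

Since $V$ is closed, it remains to check \eqref{eq:relative} for each step. If trimming turns $X$ into $X'$, then minimality gives $\partial X'\le\partial Y-\tau\vol(Y\setminus X')$ for $X'\subseteq Y\subseteq X$. For the close step, let $S\subseteq Y\subseteq X$. We have $\vol(Y\triangle S_0)\le\vol(S\triangle S_0)+\vol(Y\setminus S)$, so minimality gives
\[w(S,X\setminus S)\le w(Y,X\setminus Y)+\theta\vol(Y\setminus S).\]
Adding $w(S,V\setminus X)\le w(Y,V\setminus X)$ yields \eqref{eq:relative} for $S$. The set $X\setminus S$ minimizes the same objective with $X\setminus S_0$ in place of $S_0$, so the argument covers it too.
\end{proof}

\paragraph{Domination} Fix an $\alpha$-expander $W$ with $\phi(W)\le(1-\delta)\tau$, and put $b=\partial W$. Since $\tau\le\eta\alpha$, we have $b/\alpha\le\eta\vol(W)$. Say that $X$ \emph{dominates} $W$ if $\vol(W\setminus X)\le3b/\alpha$. Such an $X$ contains at least a $1-3\eta$ fraction of the volume of $W$. If $X$ is also closed, then \eqref{eq:restrict} gives
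\begin{equation}\label{eq:core}
\partial(W\cap X)\le b+3\theta b/\alpha=(1+3\eta)b.
\end{equation}

\begin{lemma}\label{lem:dichotomy}
If $X$ is closed and $\vol(W\cap X)>3\eta\vol(W)$, then $X$ dominates $W$.
\end{lemma}
\begin{proof}
Let $\mu=\min\{\vol(W\cap X),\vol(W\setminus X)\}$. Passing from $G$ to $G[W]$ lowers the volume of any subset of $W$ by at most $b$. So the expansion of $W$ and \eqref{eq:restrict} give
\[\alpha(\mu-b)\le w(W\cap X,W\setminus X)\le\partial(W\cap X)\le b+\eta\alpha\vol(W\setminus X).\]
As $\alpha\le1$, it follows that
\[\mu\le2b/\alpha+\eta\vol(W\setminus X)\le3\eta\vol(W).\]
By hypothesis, $\mu$ cannot equal $\vol(W\cap X)$. Hence $\mu=\vol(W\setminus X)$, and the first inequality gives $\vol(W\setminus X)\le2b/((1-\eta)\alpha)\le3b/\alpha$.
\end{proof}

\begin{lemma}\label{lem:trim}
Suppose $X$ is closed and dominates $W$, and the trim step turns $X$ into $X'$. Then $X'$ dominates $W$.
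\end{lemma}
\begin{proof}
Compare the minimizer $X'$ with $Y=X'\cup(W\cap X)$. Using \eqref{eq:sub} and \eqref{eq:core},
\[\tau\vol((W\cap X)\setminus X')\le\partial Y-\partial X'\le\partial(W\cap X)\le(1+3\eta)(1-10\eta)\,\tau\vol(W).\]
Thus trimming removes at most $(1-7\eta)\vol(W)$ from $W\cap X$, and at least $4\eta\vol(W)$ remains. The set $X'$ is closed by the proof of Lemma~\ref{lem:closed}, so Lemma~\ref{lem:dichotomy} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preserve}]
The argument $V$ of the first call dominates $W$. Consider any call whose argument dominates $W$. By Lemma~\ref{lem:trim}, the trimmed set still dominates $W$, and in particular it is nonempty. If the call recurses, then one of the two sides contains at least a $(1-3\eta)/2>3\eta$ fraction of the volume of $W$, since $\eta\le1/20$. That side is closed by Lemma~\ref{lem:closed}, so it dominates $W$ by Lemma~\ref{lem:dichotomy}.

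Following these calls, we reach a returned set $U_i$ that is closed and dominates $W$. Domination is the first claimed inequality, and \eqref{eq:core} is the second. The other claims are in Lemma~\ref{lem:basic}.
\end{proof}

\appendix
\section*{Appendix}

\section{Worst-case decomposition}\label{app:worst}

Like \cite{BJS26}, we round the Leighton--Rao relaxation and accept a more expensive cut when it splits off a smaller set. Charging of this kind, with a $\log\log n$ loss, goes back to Seymour \cite{Sey95}. Our rounding uses the iteration of Blahut and Arimoto \cite{Bla72,Ari72}, run with a parameter that is halved at each step.

\begin{lemma}\label{lem:entropy}
For $\gamma>0$ there is a value $\kappa=O(\gamma\log\log n)$, with $\kappa\ge\gamma$, such that the following holds. Given $X\subseteq V$, one can in polynomial time either certify that $X$ is a $\gamma$-cluster, or find $\emptyset\ne A\subsetneq X$ with
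\[w(A,X\setminus A)\le\kappa\vol(A)\ln\frac{\vol(X)}{\vol(A)}.\]
\end{lemma}
\begin{proof}
Assume $|X|\ge2$, and let $\pi(v)=\vol(v)/\vol(X)$. By linear programming, find a pseudometric $d$ on $X$ minimizing
\[\lambda=\frac1{\vol(X)}\sum_{\{u,v\}\subseteq X}w(u,v)\,d(u,v)\qquad\text{subject to}\qquad\E_{x,y\sim\pi}d(x,y)=1.\]
The cut metric of a set $A$ with $\pi(A)\le1/2$ has mean at least $\pi(A)$. So every cut has conductance at least $\lambda$, and $\lambda\ge\gamma$ is the required certificate. Suppose $\lambda<\gamma$.

Let $J=\lceil\log(200\ln n)\rceil$ and $s_j=2^{J-j}$ for $0\le j\le J$. Starting from $q_0=\pi$, define distributions on $X$ by
\[p_j(y\mid x)=\frac{q_j(y)e^{-s_jd(x,y)}}{\sum_zq_j(z)e^{-s_jd(x,z)}},\qquad q_{j+1}(y)=\sum_x\pi(x)p_j(y\mid x).\]
Draw $x\sim\pi$ and $y\sim p_j(\cdot\mid x)$. Let $D_j=\E d(x,y)$, and let $I_j=\E_x\KL(p_j(\cdot\mid x)\,\|\,q_{j+1})$ be the mutual information of $x$ and $y$ in nats. Put $F_j=D_j+I_j/s_j$.

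By the Gibbs variational principle, $p_j$ minimizes
\begin{equation}\label{eq:gibbs}
\E_{x\sim\pi,\ y\sim p(\cdot\mid x)}d(x,y)+\frac1{s_j}\E_{x\sim\pi}\KL(p(\cdot\mid x)\,\|\,q_j)
\end{equation}
over all conditional distributions $p$. The minimum is at least $F_j$, because
\[\E_x\KL(p_j(\cdot\mid x)\,\|\,q_j)=I_j+\KL(q_{j+1}\,\|\,q_j).\]
At step $0$, evaluate \eqref{eq:gibbs} at the choice $y=x$. At step $j+1$, evaluate it at $p_j$. Since $\pi$ has entropy at most $\ln n$, we obtain
\begin{equation}\label{eq:F}
F_0\le\frac{\ln n}{s_0}\le\frac1{200},\qquad F_{j+1}\le D_j+\frac{2I_j}{s_j}=F_j+\frac{I_j}{s_j}.
\end{equation}

\emph{Case 1: $I_j\ge s_j/(200J)$ for some $j<J$.} The triangle inequality gives $p_j(y\mid v)\ge e^{-2s_jd(u,v)}p_j(y\mid u)$. Hence $\sum_y|p_j(y\mid u)-p_j(y\mid v)|\le4s_jd(u,v)$. The level sets $A_{y,t}=\{x:p_j(y\mid x)>t\}$ therefore satisfy
\[\sum_y\int_0^1w(A_{y,t},X\setminus A_{y,t})\,dt\le4s_j\gamma\vol(X).\]
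For $f\ge0$, let $\Ent(f)=\E_\pi f\ln f-(\E_\pi f)\ln\E_\pi f$. This equals $\sup\{\E_\pi fg:\E_\pi e^g\le1\}$, so it is subadditive and positively homogeneous. Writing each $p_j(y\mid\cdot)$ as the integral of the indicators of its level sets, we get
\[\frac{s_j}{200J}\le I_j=\sum_y\Ent(p_j(y\mid\cdot))\le\sum_y\int_0^1\pi(A_{y,t})\ln\frac1{\pi(A_{y,t})}\,dt.\]
Comparing the two displays, some proper nonempty level set $A$ has
\[w(A,X\setminus A)\le800J\gamma\vol(A)\ln(1/\pi(A)).\]

\emph{Case 2: there is no such $j$.} Then \eqref{eq:F} gives $F_J\le1/100$. As $s_J=1$, both $D_J$ and $I_J$ are at most $1/100$. By Markov's inequality, the pair drawn at step $J$ has $d(x,y)\le1/4$ with probability at least $0.96$. By Pinsker's inequality, its law is within total variation distance $0.08$ of the product of its marginals. So some $y$ has $\pi\{x:d(x,y)\le1/4\}\ge1/2$.

Let $f(x)=\max\{d(x,y)-1/4,\,0\}$. The triangle inequality gives $\E_xd(x,y)\ge1/2$, and hence $\E_\pi f\ge1/4$. Also $|f(u)-f(v)|\le d(u,v)$. Integrating over the level sets of $f$ gives a nonempty $A$ with $\pi(A)\le1/2$ and
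\[w(A,X\setminus A)\le4\gamma\vol(A)\le6\gamma\vol(A)\ln(1/\pi(A)).\]

The algorithm tries all of these polynomially many level sets. For numerical precision, note that $q_{j+1}(y)\ge\pi(y)q_j(y)$, so every denominator above is at least $\min_v\pi(v)^{J+1}$. Polynomially many bits thus suffice to preserve the ratio in Case 1 within a factor $2$. We take $\kappa=1600J\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Apply Lemma~\ref{lem:entropy} to $R$, and recurse on both sides of every cut it returns. When $A$ is split from $X$, charge $\kappa\vol(v)\ln(\vol(X)/\vol(A))$ to each $v\in A$. The charges to $v$ telescope to at most $\kappa\vol(v)\ln(\vol(R)/\vol(v))$. The sum of these bounds is $\kappa\vol(R)$ times the entropy of a distribution on $R$, so it is at most $\kappa\vol(R)\ln n$.
\end{proof}

\begin{remark}
\textup{By linear programming duality, each final part $X$ can route the demands $\vol(u)\vol(v)/\vol(X)$ internally with congestion $O(1/\gamma)$. So, as in \cite{BJS26}, the parts are flow expanders. We do not know whether the factor $\log\log n$ can be removed.}
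\end{remark}

\section{Finding $k$ clusters without a conductance gap}\label{app:k}

Sets that cannot be improved by passing to a subset were used in \cite{OT14}. Minimum-cut improvement also appears in the sharp higher-order Cheeger inequality of Li \cite{Li26}, which likewise has to produce exactly $k$ sets. Here tightness lets us add a new cluster without disturbing the earlier ones.

\begin{proof}[Proof of Lemma~\ref{lem:k}]
Let $\gamma=4\beta$, take $\kappa$ from Lemma~\ref{lem:entropy}, and put $\tau=4\kappa\ln n\ge8\beta$. Suppose we have found disjoint nonempty $\tau$-tight $\gamma$-clusters $U_1,\ldots,U_\ell$, where $0\le\ell<k$. We show how to find another one outside their union $Z$.

For each $i$, at most one of the $k$ given sets contains more than half the volume of $U_i$. So one of them, $W$, contains at most half of every $U_i$. Then
\[\vol(W\cap Z)\le\frac1\gamma\sum_iw(U_i\cap W,\,U_i\setminus W)\le\frac{\partial W}\gamma\le\frac{\vol(W)}4.\]
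By \eqref{eq:posi} and tightness, every $T$ satisfies $\partial(T\setminus U_i)\le\partial T+\tau\vol(T\cap U_i)$. Removing the $U_i$ from $W$ one at a time gives
\[\phi(W\setminus Z)\le\frac{\beta+\tau/4}{3/4}\le\frac\tau2.\]

Put $\Psi(X)=\phi(X)+2\kappa\ln|X|$. Starting from $X=V\setminus Z$, repeat the following two steps.
\begin{enumerate}
\item Replace $X$ by a nonempty subset of least $\phi$. This takes polynomial time \cite{GGT89,LR04}.
\item Apply Lemma~\ref{lem:entropy}. If it certifies $X$, stop. Otherwise replace $X$ by whichever of $A$ and $X\setminus A$ has smaller $\Psi$.
\end{enumerate}
There are at most $n$ rounds. After the first execution of step 1 we have $\Psi(X)\le\tau$, and step 1 never increases $\Psi$. For step 2, let $p=\vol(A)/\vol(X)$. Then
\begin{align*}
p\,\phi(A)+(1-p)\,\phi(X\setminus A)&=\phi(X)+\frac{2w(A,X\setminus A)}{\vol(X)}\le\phi(X)+2\kappa p\ln\frac1p,\\
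p\ln\frac{|A|}{|X|}+(1-p)\ln\frac{|X\setminus A|}{|X|}&\le p\ln p+(1-p)\ln(1-p)\le-p\ln\frac1p,
\end{align*}
where the second line uses the nonnegativity of relative entropy. So $p\Psi(A)+(1-p)\Psi(X\setminus A)\le\Psi(X)$, and step 2 does not increase $\Psi$ either.

The final $X$ is thus a $\gamma$-cluster with $\phi(X)\le\tau$. By step 1, every $Y\subseteq X$ has $\partial Y\ge\phi(X)\vol(Y)$. Hence $\partial X-\partial Y\le\tau\vol(X\setminus Y)$, so $X$ is $\tau$-tight, and we set $U_{\ell+1}=X$.
\end{proof}

\section{Hardness of approximation}\label{app:hard}

A \emph{label cover} instance consists of left variables, right variables, an alphabet $\Sigma$, and $m$ constraints. Each constraint $e=(x,y)$ joins a left variable to a right variable and carries a map $f_e:\Sigma\to\Sigma$. A labeling satisfies $e$ if $f_e$ sends the label of $x$ to the label of $y$. We write $d_u\ge1$ for the number of constraints containing the variable $u$.

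\begin{theorem}[\cite{ALMSS98,Raz98}]\label{thm:raz}
For $0<\sigma<1/2$, a 3SAT formula of size $N$ can be mapped in time $N^{O(\log(1/\sigma))}$ to a label cover instance with $|\Sigma|\le\sigma^{-O(1)}$ such that the following holds. If the formula is satisfiable, some labeling satisfies all constraints. Otherwise, every labeling satisfies at most $\sigma m$ of them.
\end{theorem}

Our reduction starts from a hypercube whose conductance is below $\gamma$. Most of its edges must be cut unless its vertices can be joined, within their cluster, to a common root. The connections to the root pass through gadgets that carry substantial weight only if the label cover instance has a good labeling. Labels are selected along binary trees, which keeps the boundary of a good solution logarithmic in $|\Sigma|$.

\begin{lemma}\label{lem:reduction}
There is a rational constant $c>0$ such that the following holds for $0<\gamma\le\alpha\le1/2$ with $\alpha\log(1/\gamma)\le c$. A formula of size $N$ can be mapped in time $2^{O(1/\gamma)}N^{O(\log(1/\gamma))}$ to a number $B>0$ and a graph on at least $2^{1/\gamma}$ vertices. If the formula is satisfiable, then $\OPT_\alpha\le B$. Otherwise, $\OPT_\gamma>cB/(\alpha\log(1/\gamma))$.
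\end{lemma}
\begin{proof}
Put $K=3/\gamma^2$, and apply Theorem~\ref{thm:raz} with $\sigma=\gamma/(3K^3)$. Let $t=\lceil\log|\Sigma|\rceil+1$. Then $t\le C\log(1/\gamma)$ for an absolute constant $C$. Choose $c<1/(144C)$, so that $\alpha t<1/144$.

\emph{Construction.} A gadget has two terminals $s$ and $r$. All its trees are binary, with at most $t$ vertices on any root-to-leaf path.
\begin{itemize}
\item For each variable $u$ there is a tree $T_u$ with leaves $(u,a)$, $a\in\Sigma$. Its root is joined to $s$ if $u$ is a left variable, and to $r$ otherwise. All these edges have weight $d_u$.
\item For each constraint $e=(x,y)$ and each $b\in f_e(\Sigma)$, there is a new tree $T_{e,b}$ with one leaf for each $a\in f_e^{-1}(b)$. That leaf is joined to $(x,a)$, and the root is joined to $(y,b)$. All these edges have weight $1$.
\item A new vertex, the \emph{hub}, is joined to every tree vertex by an edge that doubles the degree of that vertex.
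\end{itemize}
Vertices of $T_u$ now have degree between $2d_u$ and $6d_u$, and vertices of $T_{e,b}$ have degree at most $6$. The gadget edges at each terminal have total weight $m$.

Let $D=\lfloor1/\gamma\rfloor+1$, and take the hypercube $\{0,1\}^D$ with edge weights $m/(2\alpha D)$. Each cube vertex is the terminal $s$ of its own gadget, and all gadgets share the terminal $r$. Finally, put a loop at $r$ and at each hub, of weight greater than $1/\gamma$ times the total volume so far. Set $B=18tm2^D$.

\emph{Completeness.} Fix a satisfying labeling $(a_u)$. In each gadget and for each $e=(x,y)$, take the path that goes from $s$ down $T_x$ to $(x,a_x)$, through $T_{e,a_y}$ to $(y,a_y)$, and up $T_y$ to $r$. The number of these paths using an edge is at most its weight. Let $W$ be the set of vertices on the paths. It includes the whole cube.

Distribute the degree of each vertex of $W\setminus\{r\}$ evenly among the paths through it. Each path receives at most $18t$ from tree vertices and $1+1/(2\alpha)$ from its cube vertex, which is at most $1/\alpha$ in total. If $A\subseteq W\setminus\{r\}$, then at least $\alpha\vol(A)$ paths meet $A$, and each of them leaves $A$ on its way to $r$. So $W$ is an $\alpha$-cluster.

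The rest of each gadget is a $1/2$-cluster, since each of its tree vertices sends half its degree to the hub. Every edge between these clusters meets a tree vertex in $W$. The cost is therefore at most $B$.

\emph{Soundness.} Suppose the formula is unsatisfiable, and consider a partition into $\gamma$-clusters. Because of the loops, a cluster $U$ contains at most one looped vertex. If it contains one, then
\begin{equation}\label{eq:anchor}
w(A,U\setminus A)\ge\gamma\vol(A)\qquad\text{for every $A\subseteq U$ avoiding that vertex.}
\end{equation}

First let $U$ be a cluster avoiding $r$, and suppose it contains $h\ge1$ cube edges in direction $i$. Split $U$ by the $i$th coordinate, placing each gadget vertex according to the cube vertex of its gadget. Only those $h$ edges cross. They form a matching, so each side has volume at least $hm/(2\alpha)$. The cut has conductance at most $1/D<\gamma$, which is impossible. So $U$ contains no cube edge.

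Now let $U$ be the cluster containing $r$. It contains no hub. Fix a gadget, and let $L_u=\{a:(u,a)\in U\}$. The tree vertices of this gadget that lie in $U$ send weight at most $2m$ to the rest of $U$. By \eqref{eq:anchor} their volume is at most $2m/\gamma$, so
\begin{equation}\label{eq:lists}
\sum_ud_u|L_u|\le m/\gamma.
\end{equation}
Call a right variable $y$ \emph{light} if $|L_y|\le K$. Let $Z$ consist of $r$, the trees $T_y$ for light $y$, and the trees $T_{e,b}$ for which $e=(x,y)$ has $y$ light and $b\notin f_e(L_x)$. A gadget edge that lies inside $U$ and leaves $Z$ is of one of two types.
\begin{itemize}
\item It joins $r$ to the root of $T_y$ for some $y$ that is not light. By \eqref{eq:lists}, these edges weigh at most $m/(\gamma K)=\gamma m/3$ in total.
\item It joins $(y,b)$ to the root of $T_{e,b}$, where $e=(x,y)$, $y$ is light, and $b\in L_y\cap f_e(L_x)$.
\end{itemize}
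We bound the second type in two parts. By \eqref{eq:lists}, at most $m/(\gamma K^2)$ constraints have $|L_x|>K^2$. Each contributes at most $K$, for a total of at most $\gamma m/3$. For the other constraints, label every variable uniformly and independently from its list, and arbitrarily if the list is empty. This satisfies $e$ with probability at least $|L_y\cap f_e(L_x)|/K^3$. So these constraints contribute at most $K^3\sigma m=\gamma m/3$.

Remove from $U$ the sets $Z$ of all the gadgets, and call the result $A$. We have shown that $w(A,U\setminus A)\le\gamma m2^D$, so $\vol(A)\le m2^D$ by \eqref{eq:anchor}. Every cube vertex of $U$ lies in $A$ and has degree at least $m/(2\alpha)$. Thus $U$ contains at most a $2\alpha\le1/2$ fraction of the cube vertices, and hence at most half of the cube edges. The cube edges weigh $m2^D/(4\alpha)$ in total, so the cost is at least
\[\frac{m2^D}{8\alpha}=\frac B{144\alpha t}>\frac{cB}{\alpha\log(1/\gamma)}.\qedhere\]
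\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Run a $(\gamma,\rho)$-approximation with $\rho\le c/(\alpha\log(1/\gamma))$ on the graph of Lemma~\ref{lem:reduction}. Its cost is at most $\rho B$ exactly when the formula is satisfiable. For constant $\alpha$ and $\gamma$ the reduction takes polynomial time, which proves (i).

For (ii), take $\gamma=1/\lceil\log N\rceil^2$ and $\alpha=c/(\rho\lceil\log(1/\gamma)\rceil)$. These satisfy the hypotheses of the lemma for large $N$. The reduction takes time $2^{O(\log^2N)}$, and its graph has $\log n=\Theta(1/\gamma)$. So $C_\rho\alpha\log\log n/\log n\ge\gamma$ for a large enough constant $C_\rho$, and the assumed algorithm is a $(\gamma,\rho)$-approximation on this graph.
\end{proof}

\end{document}
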